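\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
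\newcommand{\Nm}{\mathrm N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Constructing compatible systems on arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11G10, 14F20}
\keywords{Companions, Frobenius trace field, relative Fontaine--Mazur conjecture, large sieve, potential automorphy}

\begin{abstract}
Let $U$ be a smooth variety over a totally real field and let $\bL$ be a strongly irreducible, polarized $\ell$-adic local system on $U$, of any rank. Suppose that $\ell$ is large compared with the rank and that a single fiber of $\bL$ satisfies the hypotheses of the potential automorphy theorem of Barnet-Lamb--Gee--Geraghty--Taylor. We prove that the Frobenius traces of $\bL$ on an integral model generate a number field, and that $\bL$ has $\ell'$-adic companions for every prime $\ell'$. In rank $2$ we deduce cases of the relative Fontaine--Mazur conjecture with no hypothesis on traces. These include local systems on proper curves of genus $2$, which have no bad reduction.
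\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first fix the class of sheaves to be studied. Varieties are quasi-projective, and $\Fr$ denotes geometric Frobenius.

\begin{definition}
Let $U$ be a smooth, geometrically connected variety over a number field $K$. A lisse $\Qlbar$-sheaf $\bL$ on $U$ is \emph{strongly irreducible} if every open subgroup of $\pi_1(U_{\bar K})$ acts irreducibly on it. It is \emph{polarized of weight $w$} if it carries a perfect $(-1)^w$-symmetric pairing $\bL\otimes\bL\to\Qlbar(-w)$.
\end{definition}

\begin{setup}\label{setup}
Let $\bL$ be strongly irreducible, of rank $n$, and polarized of weight $w$. Fix a \emph{good model} $\fU$ of $U$: the complement of a relative normal crossings divisor in a smooth projective scheme over $\cO_K[1/N]$, with $\ell\mid N$, such that $\bL$ extends to $\fU$. One exists by \cite[Proposition 6.1]{Pet}. For a closed point $u\in\fU$, let $P_u$ be the characteristic polynomial of $\Fr_u$ on $\bL$. Let $E\subset\Qlbar$ be the field generated by the coefficients of all the $P_u$.
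\end{setup}

If $\bL$ is cut out by algebraic correspondences from the cohomology of a smooth projective family over $\fU$, it has two properties.
\begin{enumerate}
\item The trace field $E$ is a number field.
\item For every prime $\ell'$ and every embedding $\sigma\colon E\to\overline\Q_{\ell'}$, there is a lisse $\overline\Q_{\ell'}$-sheaf $\bL^\sigma$ on $\fU[1/\ell']$ on which each $\Fr_u$ has characteristic polynomial $\sigma P_u$. It is called a \emph{companion} of $\bL$.
\end{enumerate}
The relative Fontaine--Mazur conjecture \cite{LZ,Pet} leads one to expect both in general. Over a finite field they are parts of Deligne's conjecture \cite[1.2.10]{Weil2}, proved by Lafforgue, Deligne and Drinfeld. Over a number field, (1) is the main hypothesis of the following theorem \cite{KYZ}, which extends the case $E=\Q$ due to Snowden--Tsimerman \cite{ST}.

\begin{theorem}[Krishnamoorthy--Yang--Zuo]\label{thm:KYZ}
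In Setup \ref{setup}, let $U$ be a curve, $n=2$ and $w=1$. Suppose that $E$ is a number field and that $\bL$ has infinite monodromy around some point at infinity. Then $\bL$ is a summand of $R^1f_*\Qlbar$ for an abelian scheme $f\colon A\to U$.
\end{theorem}

The authors of \cite{KYZ} single out two problems: to bound the trace field, and to do without infinite monodromy. Our main theorem concerns the first, in every rank and dimension.

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, let $K$ be totally real and $\ell>4n+1$. Suppose there is a point $x_0\in U(K)$ such that
\begin{itemize}
\item[(a)] at each place above $\ell$, the Galois representation $\bL_{x_0}$ is potentially diagonalizable with distinct Hodge--Tate weights; and
\item[(b)] the residual representation of $\bL_{x_0}$ is irreducible on $G_{K(\zeta_\ell)}$.
\end{itemize}
Then $E$ is a number field, and the companion $\bL^\sigma$ exists on $\fU[1/\ell']$ for every $\ell'$ and every $\sigma\colon E\to\overline\Q_{\ell'}$. Each companion is de Rham.
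\end{theorem}

In particular, the fiber of $\bL$ at any point, over any number field, belongs to a compatible system. Potential diagonalizability is defined in \cite[\S1.4]{BLGGT}. It holds for representations that are crystalline in the Fontaine--Laffaille range, for those that are potentially crystalline and ordinary, and in rank $2$ for potentially Barsotti--Tate representations \cite[Lemma 4.4.1]{GK}.

Our second theorem concerns the second problem. Call a closed point of a curve over a number field \emph{real} if its residue field has a real embedding.

\begin{theorem}\label{thm:rank2}
In Setup \ref{setup}, let $U$ be a curve with compactification $X$, $n=2$ and $w=1$. Suppose that $E$ is a number field, that $\bL$ is de Rham at the places above $\ell$, and that one of the following holds:
\begin{itemize}
\item[(i)] the monodromy of $\bL$ around some real point of $X\setminus U$ is not scalar;
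\item[(ii)] $U=X$ is proper of genus $2$ and has a real Weierstrass point.
\end{itemize}
Then $\bL$ is a summand of $R^1f_*\Qlbar$ for an abelian scheme $f\colon A\to U$.
\end{theorem}

A local system that is de Rham at one point is de Rham \cite{LZ}. The three theorems therefore combine as follows.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, let $U$ be a curve, $n=2$ and $w=1$. If $\bL$ has infinite monodromy around some point, or if \textup{(i)} or \textup{(ii)} holds, then $\bL$ comes from an abelian scheme over $U$. This applies to every proper curve $y^2=F(t)$ with $F$ a separable quintic over $K$.
\end{corollary}

\begin{remark}
The closest earlier work is that of Shimizu. In \cite{Sh20} he proves (1) assuming conjectural properties of geometric Galois representations and the generalized Riemann hypothesis. In \cite{Sh17} he uses potential automorphy to prove cases of (2), assuming (1). For cohomologically rigid local systems, trace fields are studied by Krishnamoorthy--Lam \cite{KL}. Theorem \ref{thm:main} assumes no conjecture and no rigidity.

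We do not prove the full relative Fontaine--Mazur conjecture, even in rank $2$. The conditions on $K$ and $x_0$ come from the automorphy theorems we use. We obtain geometric origin only in rank $2$, and not on a general proper curve of genus at least $3$.
\end{remark}

\begin{remark}[Sketch of the proof of Theorem \ref{thm:main}]
For each prime $\p$, the traces on the fiber $\fU_\p$ generate a number field $E_\p$. As in \cite{Del12} and \cite{Sh20}, we try to show that an automorphism $\sigma$ fixing $E_\fr$ for the primes $\fr$ smaller than $\p$ also fixes $E_\p$. Through a point of $\fU_\p$ we pass a horizontal curve on which $\bL$ corresponds to a cusp form $\pi$, with conductor polynomial in $\Nm\p$. Then $\pi$ and $\pi^\sigma$ agree at the primes below $\p$. Under the Riemann hypothesis they would be equal. Unconditional multiplicity one theorems need agreement up to a large power of $\Nm\p$, so we argue differently.
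\begin{enumerate}
\item A large sieve inequality, in the manner of Linnik and Duke--Kowalski \cite{DK}, shows that the number of such conjugates $\pi^\sigma$ is bounded. Hence all of their Galois representations have coefficients in one finite extension of $\Q_\ell$.
\item Modulo $\ell^j$, these representations cut out number fields of bounded degree. The same inequality and a theorem of Lemke Oliver--Smith \cite{LOS} show that, for most horizontal curves, the small primes exhaust the Frobenius classes of these fields. So $\bL|_{\fU_\p}$ is congruent to its $\sigma$-conjugate modulo $\ell^j$.
\item For $\p$ in a set of positive density, a weight argument similar to Litt's \cite{Litt} turns this congruence into an isomorphism. We run the induction on this set. It follows that $E$ has bounded local degrees.
\item This suffices to glue companions by the method of Wiesend and Drinfeld \cite{Dr12}, adapted to totally real curves as in \cite{Sh17}. Counting the companions then shows that $E$ is a number field.
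\end{enumerate}
Theorem \ref{thm:rank2} follows the plan of \cite{KYZ}, with a supercuspidal place instead of a cusp. In genus $2$ this place appears on the quotient by the hyperelliptic involution.
\end{remark}

\section{The Langlands correspondence over finite fields and some corollaries}

We work in Setup \ref{setup} and fix an isomorphism $\Qlbar\cong\C$. Put $\Gamma=\pi_1(U_{\bar K})$, a topologically finitely generated group. Let $\rho\colon\pi_1(\fU)\to\GL_n(\cO_M)$ be a lattice in $\bL$, where $M/\Q_\ell$ is finite.

Let $\p\nmid N$ be a prime of $K$ above $p$. By \cite[XIII]{SGA1} there is a specialization map $\pi_1(U_{K_\p})\to\pi_1^{\rm tame}(\fU_\p)$. On geometric fundamental groups it is surjective, and it is an isomorphism on their prime-to-$p$ quotients. The restriction $\bL_\p$ of $\bL$ to $\fU_\p$ is tame and pulls back to $\rho$, so it is geometrically irreducible. Let $E_\p\subset E$ be its trace field. Since $(\det\bL)^2=\Qlbar(-nw)$, the following theorem applies \cite{Laf,Del12,Dr12}.

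\begin{theorem}[Lafforgue, Deligne, Drinfeld]\label{thm:LDD}
The sheaf $\bL_\p$ is pure of weight $w$, and $E_\p$ is a number field. For every $\ell'\neq p$ and every $\sigma\colon E_\p\to\overline\Q_{\ell'}$ there is a companion $\bL_\p^\sigma$ on $\fU_\p$. It is tame and geometrically irreducible.
\end{theorem}

For $y\in\fU(\kappa(\p))$, let $t(y)$ be the trace of $\Fr_y$ and put $\lambda(y)=t(y)\Nm\p^{-w/2}$. Thus $|\lambda(y)|\le n$.

\begin{corollary}\label{cor:weil}
Let $U$ be a curve. Then $\sum_{y\in\fU(\kappa(\p))}|\lambda(y)|^2=\Nm\p+O(\Nm\p^{1/2})$. For all large $\p$, the field $E_\p$ is generated by the $t(y)$ with $y\in\fU(\kappa(\p))$.
\end{corollary}

\begin{proof}
Let $\sigma\in\Aut(\C)$. The sheaf $\bL_\p^\sigma\otimes\bL_\p^\vee$ is tame, so its Betti numbers are bounded independently of $\p$ and $\sigma$. By \cite{Weil2}, the sum of its traces over rational points is $O(\Nm\p^{1/2})$ unless $\bL_\p^\sigma$ and $\bL_\p$ are geometrically isomorphic. For $\sigma=1$ the sum is $\Nm\p+O(\Nm\p^{1/2})$, which is the first claim. If $\sigma$ fixes every $t(y)$, the two sums coincide. For large $\p$, the sheaf $\bL_\p^\sigma$ is then a constant twist of $\bL_\p$. The twist is trivial because some $t(y)$ is nonzero.
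\end{proof}

\begin{definition}
An algebraic extension of $\Q$ has \emph{bounded local degrees} if, for each prime $\ell'$, all of its embeddings in $\overline\Q_{\ell'}$ land in a single finite extension of $\Q_{\ell'}$.
\end{definition}

A finite extension $M_1$ of $\Q_{\ell'}$ has finitely many extensions of each degree. We use two consequences. First, bounded local degrees are preserved by adjoining any set of elements of bounded degree. Second, there is a finite extension $M'/M_1$ over which every semisimple representation of rank $n$ with traces in $M_1$ is defined.

\section{The large sieve}

For a number field $F$ and $P>1$, let $\cI=\cI_F(P)$ be the set of primes $\q$ of $F$ with $P^{1/2}<\Nm\q\le P$. The sum $\sum_{\q\in\cI}\Nm\q^{-1}$ is bounded in terms of $[F:\Q]$. The method of the next lemma is standard. We give the proof because we need a bound that is independent of both $P$ and $F$.

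\begin{lemma}\label{lem:sieve}
Given $d,k,B\ge1$ and $\epsilon>0$, there are $m_0$ and $P_0$ with the following property. Let $P\ge P_0$ and $[F:\Q]\le d$. Let $b,f_1,\dots,f_m$ be complex functions on the primes of $F$, with $|b|\le1$ and $|f_i|\le k$. Suppose that:
\begin{enumerate}
\item for $i\ne j$ there is an Euler product $L_{ij}(s)=\prod_\q\prod_{\nu=1}^{k^2}(1-\alpha_\nu(\q)\Nm\q^{-s})^{-1}$, with $|\alpha_\nu|\le1$ and $\sum_\nu\alpha_\nu=f_i\bar f_j$, which is holomorphic on $\Re s\ge3/4$ and bounded there by $P^B(1+|s|)^B$;
\item $\bigl|\sum_{\q\in\cI}b(\q)f_i(\q)\Nm\q^{-1}\bigr|\ge\epsilon$ for every $i$.
\end{enumerate}
Then $m\le m_0$.
\end{lemma}

\begin{proof}
Implied constants depend only on $d,k,B,\epsilon$. Extend $b$ and the $f_i$ multiplicatively to squarefree ideals, and by zero to other ideals. Let $r$ be an integer, to be chosen in terms of $d,k,B$, and let $\mathcal N$ be the set of products of $r$ distinct primes of $\cI$. Raise the sum in (2) to the power $r$. Terms with a repeated prime contribute $O(P^{-1/2})$, so $|\sum_{\fn\in\mathcal N}b(\fn)f_i(\fn)\Nm\fn^{-1}|\gg1$. For suitable $c_i$ of modulus $1$, the function $g=\sum c_if_i$ therefore satisfies $\sum_{\mathcal N}|g(\fn)|\Nm\fn^{-1}\gg m$. By Cauchy--Schwarz,
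\begin{equation}\label{eq:CS}
m^2\ll\sum_{\fn\in\mathcal N}|g(\fn)|^2\Nm\fn^{-1}.
\end{equation}

Put $z=P^{1/(2d)}$ and $\kappa=dk^2$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} gives real weights $|\mu_e|\le1$, with $\mu_1=1$, supported on the divisors $e\le z^{10\kappa}$ of $\prod_{p<z}p$. They satisfy $\sum_{e\mid a}\mu_e\ge0$ for all $a\ge1$. Moreover, if $\gamma$ is multiplicative and $1\le(1-\gamma(p))^{-1}\le(1+k^2/p)^d$ for all $p$, then
\begin{equation}\label{eq:FL}
\sum_e\mu_e\gamma(e)\ll\prod_{p<z}(1-\gamma(p)).
\end{equation}
Put $W(t)=\exp(-t/P^r)-\exp(-t/P^{r/2})\ge0$. For $\fn\in\mathcal N$ we have $W(\Nm\fn)\gg1$, and $\Nm\fn$ has no prime factor below $z$. Hence \eqref{eq:CS} gives
\[
m^2\ll\sum_{i,j}|S_{ij}|,\qquad S_{ij}=\sum_\fn\frac{f_i(\fn)\bar f_j(\fn)}{\Nm\fn}\,W(\Nm\fn)\sum_{e\mid\Nm\fn}\mu_e .
\]
For a given pair $i,j$, write
\[
h_p(s)=\prod_{\q\mid p}\Bigl(1+\frac{f_i\bar f_j(\q)}{\Nm\q^s}\Bigr),\qquad
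D_e(s)=\sum_{\fn\,:\,e\mid\Nm\fn}\frac{f_i\bar f_j(\fn)}{\Nm\fn^s}=\prod_{p\mid e}(h_p(s)-1)\prod_{p\nmid e}h_p(s).
\]

Let $i\neq j$. On $\Re s\ge3/4$, the quotient $D_e/L_{ij}$ is a product of factors $1+O(p^{-3/2})$ for $p\nmid e$ and $O(p^{-3/4})$ for $p\mid e$. It is therefore holomorphic and $O(1)$. By Mellin inversion,
\[
S_{ij}=\sum_e\frac{\mu_e}{2\pi\sqrt{-1}}\int_{\Re s=1}D_e(1+s)\,\Gamma(s)\,(P^{rs}-P^{rs/2})\,ds .
\]
The integrand has no pole at $s=0$. Moving to $\Re s=-1/4$ gives $S_{ij}\ll z^{10\kappa}P^{B-r/8}$. We choose $r$ so that this is $O(P^{-1})$.

Let $i=j$, and put $\eta=1/\log P$. All terms of $S_{ii}$ are nonnegative, and $W(t)\ll t^{-\eta}$. Applying \eqref{eq:FL} with $\gamma(p)=1-h_p(1+\eta)^{-1}$, we find
\[
S_{ii}\ll\sum_e\mu_eD_e(1+\eta)\ll\prod_{p\ge z}h_p(1+\eta)\le\exp\Bigl(\kappa\sum_{p\ge z}p^{-1-\eta}\Bigr)\ll1 .
\]
Thus $m^2\ll m+m^2/P$, and $m$ is bounded once $P$ is large.
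\end{proof}

\begin{corollary}\label{cor:forms}
Given $d,n,B,\epsilon$, there is $m_0$ such that the following holds for all large $P$. Let $F$ have degree at most $d$ and discriminant at most $P^B$. Let $\pi_1,\dots,\pi_m$ be distinct cuspidal representations of $\GL_n(\mathbb A_F)$, with central characters of finite order and archimedean parameters bounded by $B$. Suppose that their conductors divide an ideal $\mathfrak m$ of norm at most $P^B$, and that they are tempered outside $\mathfrak m$. Let $\cI'\subset\cI$ be a set of primes not dividing $\mathfrak m$, at each of which the Satake parameters of all the $\pi_i$ have the same sum $\lambda(\q)$. If $\sum_{\q\in\cI'}|\lambda(\q)|^2\Nm\q^{-1}\ge\epsilon$, then $m\le m_0$.
\end{corollary}

\begin{proof}
Let $f_i(\q)$ be the sum of the Satake parameters of $\pi_i$ for $\q\nmid\mathfrak m$, and $0$ otherwise. Let $b=\bar\lambda/n$ on $\cI'$, and $0$ elsewhere. Let $L_{ij}$ be the Rankin--Selberg $L$-function of $\pi_i\times\pi_j^\vee$ without the factors at $\mathfrak m$. For $i\ne j$ it is entire: the central characters have finite order, so $\pi_i$ is not a twist of $\pi_j$ by a power of the norm. Its conductor is $P^{O(1)}$ by \cite{BH}. The functional equation and the Phragm\'en--Lindel\"of principle \cite[\S\S5.2, 5.12]{IK} give condition (1) of Lemma \ref{lem:sieve}, with a larger $B$.
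\end{proof}

The second corollary is a variant of the averaged Chebotarev theorem of \cite{LOS}. It rests on \cite[Theorem 1.3]{LOS}: \emph{a faithful irreducible character of a finite group is a $\Q$-linear combination of monomial characters all of whose irreducible constituents are faithful.}

\begin{corollary}\label{cor:cheb}
Fix a number field $K$ and constants $d,B$. For each large $P$ there is a set $\mathcal R_P$ of primes of $K$ with the following properties.
\begin{enumerate}
\item The size of $\mathcal R_P$ is bounded, and the norms of its elements tend to infinity with $P$.
\item Let $L/K$ be Galois, of degree at most $d$ and absolute discriminant at most $P^B$, and unramified at $\mathcal R_P$. Then for each conjugacy class $C$ of $\Gal(L/K)$, the sum of $\Nm\fr^{-1}$ over the $\fr\in\cI_K(P)$ with $\Fr_\fr\in C$ is at least $1/(10d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
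For an Artin character $\theta$, put $S(\theta)=\sum_{\fr\in\cI}\theta(\Fr_\fr)\Nm\fr^{-1}$, omitting ramified primes. Under the bounds in (2) only $O(1)$ primes of $\cI$ ramify, so they are negligible. Call a Galois extension $L\neq K$ satisfying these bounds \emph{exceptional} if its group has a faithful irreducible character $\theta$ with $|S(\theta)|\ge1/(2d)$.

By the quoted theorem, each exceptional $L$ has a monomial character $\theta_L$, with only faithful constituents, such that $|S(\theta_L)|\gg_d1$. If $L\ne L'$, then $\theta_L$ and $\theta_{L'}$ share no constituent. By Mackey's formula, the Artin $L$-function of $\theta_L\bar\theta_{L'}$ is then a product of $L$-functions of nontrivial Hecke characters of finite order. It is entire, of conductor $P^{O(1)}$. Lemma \ref{lem:sieve}, with $b=1$, shows that there are $O(1)$ exceptional fields.

By the Chebotarev theorem, a fixed field is not exceptional for large $P$. By Hermite's theorem, the largest norm of a prime ramified in an exceptional field therefore tends to infinity with $P$. Let $\mathcal R_P$ contain one ramified prime of largest norm from each exceptional field. A field $L$ as in (2) has no exceptional subfield, so $|S(\theta)|\le1/(2d)+o(1)$ for all its nontrivial irreducible characters. By orthogonality, the sum in (2) is at least $d^{-1}(\log2-\frac12+o(1))$.
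\end{proof}

\section{The pencil}

Let $F$ be totally real. Call a representation $r\colon G_F\to\GL_m(\Qlbar)$ \emph{admissible} if it is almost everywhere unramified, polarized of some weight, satisfies conditions (a) and (b) of Theorem \ref{thm:main}, and $\ell>2m+1$. Our sign convention makes such an $r$ totally odd in the sense of \cite{BLGGT}. We call $r$ \emph{automorphic} if it is attached to a regular algebraic, polarized, cuspidal representation $\pi$ of $\GL_m(\mathbb A_F)$. In that case local-global compatibility holds at all finite places \cite{Car}. We need three results on automorphy.

\begin{theorem}\label{thm:aut}
Let $r$ be an admissible representation of $G_F$.
\begin{enumerate}
\item \cite[Theorem 5.5.1]{BLGGT} It belongs to a strictly compatible system of semisimple de Rham representations.
\item \cite[Theorem 4.2.1, Lemma 2.2.2]{BLGGT} If $\bar r$, with its multiplier, is the reduction of an ordinary automorphic representation, then $r$ is automorphic.
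\item \cite[Proposition 7.2.3]{ACC} Suppose that $m$ is even and that $r$ has weight $m-1$. Let $F^{\rm av}/F$ be finite. There are a finite totally real extension $F'/F$, linearly disjoint from $F^{\rm av}$, and a finite extension $F''/F'$, such that $\bar r$ satisfies the hypothesis of \textup{(2)} over \emph{every} finite totally real extension of $F'$ linearly disjoint from $F''$.
\end{enumerate}
\end{theorem}

The uniformity in (3) is what lets us control degrees and discriminants. We also need the following theorem \cite{MB}, in the form of \cite[Proposition 3.1.1]{BLGGT}.

\begin{theorem}[Moret-Bailly]\label{thm:MB}
Let $T/K$ be a smooth, geometrically connected variety and $S$ a finite set of places. For $v\in S$, let $L_v/K_v$ be finite Galois and let $\Omega_v\subset T(L_v)$ be nonempty, open and Galois stable. There are a finite extension $F/K$ and $x\in T(F)$ such that $F_{v'}\cong L_v$ and $x\in\Omega_v$ for all $v'\mid v\in S$.
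\end{theorem}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:open}
Let $v\mid\ell$ and let $L/K_v$ be finite. There are a neighborhood $\Omega\subset U(L)$ of $x_0$ and a finite extension $L'/L$ such that, for all $x\in\Omega$, the representation $\bL_x$ is potentially diagonalizable, is crystalline over $L'$, and has the Hodge--Tate weights of $\bL_{x_0}$.
\end{lemma}

\begin{proof}
By \cite{LZ}, $\bL$ is de Rham on $U_L$, with constant Hodge--Tate weights. By \cite[Theorem 1.1]{Sh22}, the fibers near a potentially crystalline point all become crystalline over one extension $L'$. By Krasner's lemma, for each $j$ we have $\bL_x\cong\bL_{x_0}$ modulo $\ell^j$ once $x$ is close enough to $x_0$. As $x\to x_0$, the restrictions to $G_{L'}$ thus give converging points of one crystalline lifting ring. Its generic fiber is regular \cite[Theorem 3.3.8]{Kis}, so its irreducible components are disjoint. For $x$ near $x_0$ the two points therefore lie on the same component, and this preserves potential diagonalizability \cite[\S1.4]{BLGGT}.
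\end{proof}

For a totally real field $K'$, let $\cA(H)$ be the set of $a\in\cO_{K'}$ such that $a\equiv1\pmod\ell$ and all real conjugates of $a$ lie in $[H,2H]$.

\begin{proposition}\label{prop:pencil}
There exist
\begin{itemize}
\item a finite totally real extension $K'/K$ and a geometrically connected finite \'etale cover $\tilde U\to U$;
\item a smooth, geometrically connected curve $Y/K'$ and a map $Y\to\tilde U_{K'}$ that is surjective on geometric fundamental groups;
\item a nonzero $f\in\cO_{K'}[t]$ and a finite \'etale map $\phi\colon Y\to\Spec K'[t,1/f]$;
\item a thin set $T\subset K'$;
\end{itemize}
with the following property. For large $H$ and $a\in\cA(H)\setminus T$, the fiber $\phi^{-1}(a)$ is the spectrum of a totally real field $F_a$, and the restriction $\bL_a$ of $\bL$ to it is automorphic. The corresponding cuspidal representation $\pi_a$ has bounded weights and conductor of norm $H^{O(1)}$.
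\end{proposition}

\begin{proof}
We first reduce to symplectic representations, by a device of \cite{BLGGT}. If $w$ is odd, put $R=\Qlbar$. If $w$ is even, choose an imaginary quadratic field $M_0$ such that $KM_0$ is linearly disjoint over $K$ from the field cut out by $\bar\bL_{x_0}$ and $\zeta_\ell$. Choose a newform with complex multiplication by $M_0$, trivial character and large even weight. Let $R=\operatorname{Ind}_{KM_0}^K\psi$ be its representation of $G_K$. We may multiply $\psi$ by $\chi/\chi^c$, for a cubic character $\chi$, without changing $\det R$. In this way we arrange that $\bar\psi/\bar\psi^c$ is ramified at a prime not dividing $\ell$ where $\bL_{x_0}$ is unramified. Then $\bar\bL_{x_0}\otimes\bar R$ is irreducible on $G_{K(\zeta_\ell)}$, by Mackey's criterion.

In both cases $r_0=\bL_{x_0}\otimes R$ is admissible, of odd weight and of even dimension $m\le2n$. After a Tate twist of $R$, its weight is $m-1$. Apply Theorem \ref{thm:aut}(3) to $r_0$, with $K^{\rm av}$ the field cut out by $\bar r_0$ and $\zeta_\ell$. We obtain fields $K'\subset K''$.

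Let $\tilde U$ be the connected component of the finite \'etale $U$-scheme $\operatorname{Isom}(\bar\bL_{x_0},\bar\bL)$ that contains the point $\tilde x_0=(x_0,\mathrm{id})$. It has a rational point, so it is geometrically connected. By the Lefschetz theorem, there is a smooth, geometrically connected curve $Y\subset\tilde U_{K'}$ through $\tilde x_0$ whose geometric fundamental group surjects onto that of $\tilde U$.

For $v\mid\ell$, let $\Omega_v\subset Y(K'_v)$ be the preimage of the neighborhood in Lemma \ref{lem:open}. For $v\mid\infty$, let $\Omega_v=Y(K'_v)$. Repeated use of Theorem \ref{thm:MB} gives a reduced divisor on $Y$, of degree at least twice the genus, that splits into points of $\Omega_v$ for every $v\mid\ell\infty$. It is the polar divisor of a function $\phi_0$ on the compactification of $Y$. By the inverse function theorem, $\phi_0^{-1}(b)$ also splits into points of $\Omega_v$ whenever $|b|_v$ is large. Put $\phi=\ell^k\phi_0$ for a large fixed $k$, and shrink $Y$ so that $\phi$ is finite \'etale over $\{f\neq0\}$. For large $H$ and $a\in\cA(H)$, the fiber $\phi^{-1}(a)$ splits into points of $\Omega_v$ for all $v\mid\ell\infty$.

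By Hilbert's irreducibility theorem, for $a$ outside a thin set this fiber is a field $F_a$ linearly disjoint from $K''K^{\rm av}$ over $K'$. It is totally real. The representation $\bL_a\otimes R$ reduces to $\bar r_0|_{G_{F_a}}$ and is admissible. By Theorem \ref{thm:aut}(2) and (3) it is automorphic. Hence so is $\bL_a$, by \cite[Lemmas 2.2.1, 2.2.2 and 2.2.4]{BLGGT}.

The weights of $\pi_a$, and its conductor above $\ell$, are bounded by Lemma \ref{lem:open}. For a fixed integer $N'$, the representation $\bL_a$ is unramified outside $N'f(a)$. Its Swan conductors away from $\ell$ are those of $\bar\bL_{x_0}|_{G_{F_a}}$. They vanish outside $N'$ and are bounded there, since $[F_a:K']=\deg\phi$. The conductor therefore has norm $H^{O(1)}$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section we are in Setup \ref{setup}, and $U$ is a curve. The representation
\[
V=H^1(U_{\bar K},\End\bL)=H^1(\Gamma,\End\bL)
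\]
of $G_K$ is unramified outside $N$ and has weights $\ge1$ \cite{Weil2}. So $\det(1-\Fr_\p\mid V)\ne0$. Fix $c>0$ such that
\[
\Sigma=\{g\in G_K:\ |\det(1-g\mid V)|_\ell\ge c\}
\]
is nonempty. This set is open and closed. It is the preimage of a union of conjugacy classes in $\Gal(K_\Sigma/K)$, for a finite Galois extension $K_\Sigma$ unramified outside $N$. Let $\cP$ be the set of $\p\nmid N$ with $\Fr_\p\in\Sigma$. It has a positive density $\delta$.

The next lemma is close to the isolation theorem of \cite{Litt}. What matters for us is that $\cP$ is chosen before $M'$.

\begin{lemma}\label{lem:rigid}
For every finite extension $M'/M$ there is an integer $j$ such that the following holds for all large $\p\in\cP$ and all $\sigma\in\Aut(\C)$. If $\bL_\p^\sigma$ is defined over $M'$, and $\sigma t(y)\equiv t(y)\pmod{\ell^j}$ for all $y\in\fU(\kappa(\p))$, then $\sigma$ fixes $E_\p$.
\end{lemma}

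\begin{proof}
Suppose not. For each $j$ choose a counterexample $(\p_j,\sigma_j)$, with $\Nm\p_j$ large in terms of $j$. Let $g_j\in\pi_1(U_{K_{\p_j}})\subset\pi_1(U)$ lift Frobenius. Through specialization, the companion gives a representation $\rho_j\colon\Gamma\to\GL_n(\cO_{M'})$ and an image $A_j\in\GL_n(\cO_{M'})$ of $g_j$, with
\[
\rho_j(g_j\gamma g_j^{-1})=A_j\rho_j(\gamma)A_j^{-1}.
\]
Modulo $\ell^j$, the sheaf and its companion are trivialized by a tame cover whose degree and genus are bounded in terms of $j$. By the Weil bound, every Galois element of this cover lying over Frobenius is the Frobenius of a rational point. Hence
\begin{equation}\label{eq:cong}
\tr(\rho_j(\gamma)A_j)\equiv\tr\rho(\gamma g_j)\pmod{\ell^j}\qquad(\gamma\in\Gamma).
\end{equation}

Since $\Gamma$ is topologically finitely generated, we may pass to a subsequence on which $\rho_j\to\rho_\infty$ uniformly, $A_j\to A$ and $g_j\to g$. The image of $g$ in $G_K$ lies in $\Sigma$. In the limit, \eqref{eq:cong} says that a nonzero matrix coefficient of the irreducible representation $\rho|_\Gamma$ is a matrix coefficient of $\rho_\infty$. So these two representations are isomorphic. After one change of basis they are equal, and then $A=\rho(g)$ by Burnside's theorem. In the new basis $\rho_j$ and $A_j$ still lie in $\GL_n(\cO_{M'})$ for large $j$.

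If $\rho_j\cong\rho|_\Gamma$, then the companion is a constant twist of $\bL_{\p_j}$ by a $2n$-th root of unity. For large $j$, \eqref{eq:cong} forces this root to be $1$, contrary to the choice of $\sigma_j$. So $\rho_j\not\cong\rho|_\Gamma$.

Conjugate the pair $(\rho_j,A_j)$ by $\GL_n(\cO_{M'})$ so as to minimize the uniform distance from $\rho_j$ to $\rho$. Write $\rho_j=(1+\epsilon_jc_j)\rho$, where $0\ne\epsilon_j\to0$ and $c_j\colon\Gamma\to\mathrm M_n(\cO_{M'})$ has supremum norm $1$. Modulo any fixed power of $\ell$, the maps $c_j$ are eventually cocycles, and there are finitely many such cocycles. A subsequence therefore converges uniformly to a cocycle $c_\infty$. It is not a coboundary. Otherwise conjugation by a matrix $1+\epsilon_jb$ would decrease the distance.

Put $B_j=\rho(g_j)^{-1}A_j$ and $c_j^h(\gamma)=\rho(h)^{-1}c_j(h\gamma h^{-1})\rho(h)$. Then
\[
B_j(1+\epsilon_jc_j)\rho B_j^{-1}=(1+\epsilon_jc_j^{g_j})\rho .
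\]
So $B_j$ commutes with $\rho(\Gamma)$ up to $O(\epsilon_j)$. By Schur's lemma, it is a scalar multiple of $1+\epsilon_jb_j$ with $b_j$ bounded. Comparing the terms of order $\epsilon_j$ and passing to a limit, we find that $c_\infty^g-c_\infty$ is a coboundary. Thus $g$ fixes a nonzero vector of $V$, which contradicts the definition of $\Sigma$.
\end{proof}

\section{The proof}

Throughout this section we assume the hypotheses of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:curve}
Let $Y$ be as in Proposition \ref{prop:pencil}. The trace field of $\bL|_Y$ has bounded local degrees.
\end{proposition}

\begin{proof}
The sheaf $\bL|_Y$ is strongly irreducible. For this proof, we use the notation $K,N,E_\p,\cP,\delta$ for the pair $(Y/K',\bL|_Y)$. Each $E_\p$ is a number field, so we may enlarge $N$. We may thus assume that $\phi$ extends to a finite \'etale map from a good model $\fY$ to $\Spec\cO_K[1/N,t,1/f]$, and that the leading coefficient of $f$ is a unit outside $N$.

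Let $\p$ be a large prime and $y\in\fY(\kappa(\p))$. Put
\[
P=\Nm\p-1,\qquad H=P^4,\qquad\cA_y=\{a\in\cA(H):a\equiv\phi(y)\bmod\p\}.
\]
Let $E_{(P)}\subset M$ be the compositum of the $E_\fr$ with $\fr\in\cP$ and $\Nm\fr\le P$. By ``almost all $a$'' we mean a proportion of $\cA_y$ that tends to $1$ as $P\to\infty$, uniformly in $y$. We record three facts about $\cA_y$.
\begin{itemize}
\item It is equidistributed modulo $\fr\fr'$, with relative error $O(1/P)$, for distinct $\fr,\fr'\in\cI_K(P)$. This is lattice point counting, since $\ell\p\fr\fr'$ has norm $O(P^3)$.
\item For any prime $\fr\nmid N$, the proportion of $a$ with $\fr\mid f(a)$ is $O(\Nm\fr^{-1}+P^{-1})$. For $\fr=\p$ it is zero.
\item Almost all $a$ lie outside $T$. Indeed, a thin set meets a proportion $O(H^{-1/2}\log H)$ of $\cA(H)$ \cite[\S13.1]{Serre}.
\end{itemize}

\emph{Step 1: there are boundedly many conjugates.} Put
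\[
\Xi(a)=\sum_{\fr\in\cP\cap\cI_K(P)}\frac{\xi_\fr(a)}{\Nm\fr},\qquad
\xi_\fr(a)=\sum_{\substack{y'\in\fY(\kappa(\fr))\\ \phi(y')\equiv a}}|\lambda(y')|^2 .
\]
The function $\xi_\fr$ is bounded and depends only on $a$ modulo $\fr$. Its mean is $1+o(1)$ by Corollary \ref{cor:weil}. On $\cA_y$, the mean of $\Xi$ is therefore $\delta\log2+o(1)$, and its variance is $o(1)$. So $\Xi(a)\ge\delta/2$ for almost all $a$.

Take such an $a\notin T$. Let $E_a$ be generated by the coefficients of the Frobenius polynomials of $\bL_a$ outside $Nf(a)$. It contains $t(y)$. For $\sigma\in\Aut(\C)$, the conjugate $\pi_a^\sigma$ is again regular algebraic, polarized and cuspidal, with the same conductor and with permuted weights \cite[Th\'eor\`eme 3.13]{Clo}. Its Galois representation $\bL_a^\sigma$ has the conjugate Frobenius polynomials. By purity (Theorem \ref{thm:LDD}), its unitary normalization is tempered outside $Nf(a)$, and its central character is then quadratic.

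If $\sigma$ fixes $E_{(P)}$, then $\pi_a^\sigma$ agrees with $\pi_a$ at the primes $y'$ of $F_a$ that occur in $\Xi(a)$. The field $F_a$ has bounded degree and is unramified outside $Nf(a)$, so its discriminant is $P^{O(1)}$. Corollary \ref{cor:forms} gives a constant $m_0$, independent of $\p$ and $y$, such that
\begin{equation}\label{eq:m0}
[E_aE_{(P)}:E_{(P)}]\le m_0\qquad\text{for almost all }a\in\cA_y .
\end{equation}
In particular, every $t(y)$ has degree at most $m_0$ over $E_{(P)}$.

Let $M_1$ be the compositum of the extensions of $M$ of degree at most $m_0$. If $\sigma$ fixes $E_{(P)}$, then $\sigma E_a\subset M_1$ for $a$ as in \eqref{eq:m0}. Also $\sigma E_\p\subset M_1$, by Corollary \ref{cor:weil}. So all these $\bL_a^\sigma$ and $\bL_\p^\sigma$ are defined over a fixed finite extension $M'/M_1$. Let $j$ be the integer that Lemma \ref{lem:rigid} attaches to $M'$.

\emph{Step 2: the congruence.} Let $\p\in\cP$, let $\sigma$ fix $E_{(P)}$, and let $a$ satisfy \eqref{eq:m0}. Let $L/K$ be the smallest Galois extension that contains $K_\Sigma$ and $F_a$ and trivializes $\bL_a$ and $\bL_a^\sigma$ modulo $\ell^j$. Its degree is bounded independently of $\p,y,a,\sigma$. It is unramified outside $Nf(a)$, so its discriminant is $P^{O(1)}$.

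Apply Corollary \ref{cor:cheb} with these bounds. For almost all $a$, no prime of $\mathcal R_P$ divides $Nf(a)$. Fix such an $a$. Only $O(1)$ primes of $\cI_K(P)$ divide $f(a)$. Hence there is $\fr\in\cI_K(P)$, prime to $Nf(a)$, with the same Frobenius class in $\Gal(L/K)$ as $\p$. Since $K_\Sigma\subset L$, we have $\fr\in\cP$.

The point $y$ is a prime of $F_a$ of degree one over $\p$. So there is a prime $y'$ of $F_a$, of degree one over $\fr$, with the same Frobenius class as $y$ in $\Gal(L/F_a)$. As $t(y')\in E_{(P)}$, we obtain
\[
\sigma t(y)\equiv\sigma t(y')=t(y')\equiv t(y)\pmod{\ell^j}.
\]

\emph{Step 3: induction.} This congruence holds for every $y\in\fY(\kappa(\p))$. By Lemma \ref{lem:rigid}, $\sigma$ fixes $E_\p$. Thus $E_\p\subset E_{(\Nm\p-1)}$ for all large $\p\in\cP$, and the $E_\p$ with $\p\in\cP$ generate a number field $E_\cP$.

Step 1 did not require $\p\in\cP$. So for every large $\p$, the field $E_\p$ is generated by elements of degree at most $m_0$ over $E_\cP$. The proposition follows.
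\end{proof}

\begin{corollary}\label{cor:local}
The trace field $E$ of $\bL$ on $\fU$ has bounded local degrees.
\end{corollary}

\begin{proof}
Let $E_Y$ be the trace field of $\bL|_Y$. For every large prime $\p'$ of $K'$, the map $\fY_{\p'}\to\tilde\fU_{\p'}$ is surjective on tame fundamental groups. If $\sigma$ fixes $E_Y$, then the restriction of $\bL$ to $\tilde\fU_{\p'}$ and its $\sigma$-companion agree on $\fY_{\p'}$, so they are isomorphic. Thus the Frobenius polynomials on $\tilde\fU_{\p'}$ have coefficients in $E_Y$.

For each closed point $u\in\fU$ of large residue characteristic, some power $\Fr_u^e$ with $e\le\deg(\tilde U_{K'}/U)$ is a Frobenius element of this cover. So the roots of $P_u$ have bounded degree over $E_Y$. The remaining primes contribute a number field.
\end{proof}

We now construct the companions. For $v\mid\ell$, let $\Omega_v\subset U(K_v)$ be as in Lemma \ref{lem:open}. Call $x\in U(F)$ an \emph{admissible point} if $F$ is totally real and $\bL_x$ is admissible. We say that $x$ \emph{passes through} a closed point $u\in\fU$ if, at some prime of $F$ with residue field $\kappa(u)$, it is integral and reduces to $u$.

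\begin{lemma}\label{lem:points}
Let $G$ be a finite quotient of $\pi_1(U)$, and let $u_1,\dots,u_s\in\fU$ be closed points above distinct primes of $K$. There is an admissible point $x\in U(F)$ that passes through every $u_i$ and for which $G_F\to G$ is surjective. At one further prime $\p\nmid N$, we may also require $x$ to approximate a given point of $U$ over a finite unramified extension of $K_\p$.
\end{lemma}

\begin{proof}
Enlarge $G$ so that $\bar\rho$ and the mod $\ell$ cyclotomic character factor through it. By the Chebotarev theorem, we can add points $u_i$ above new primes so that the $\Fr_{u_i}$ meet every conjugacy class of $G$. Apply Theorem \ref{thm:MB} with the following conditions. At the real places take $U(\mathbb R)$, and at $v\mid\ell$ take $\Omega_v$. At the prime below $u_i$, take the points reducing to $u_i$ over the unramified extension with residue field $\kappa(u_i)$. At $\p$, take the Galois orbit of a small neighborhood of the given point.

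The image of $G_F$ meets every conjugacy class of $G$, so it equals $G$. In particular $\bar\rho(G_{F(\zeta_\ell)})$ contains the image of $G_{K(\zeta_\ell)}$ under $\bar\bL_{x_0}$. Hence $x$ is admissible.
\end{proof}

\begin{proposition}\label{prop:glue}
For every $\sigma\colon E\to\overline\Q_{\ell'}$, the companion $\bL^\sigma$ exists on $\fU[1/\ell']$ and is de Rham.
\end{proposition}

\begin{proof}
For each admissible point $x$, Theorem \ref{thm:aut}(1) gives a semisimple companion $\bL_x^\sigma$. By strict compatibility, it is unramified with the expected Frobenius polynomial at every prime where $x$ is integral on $\fU[1/\ell']$. By Corollary \ref{cor:local}, all the $\bL_x^\sigma$ and all the $\bL_\p^\sigma$ take values in $\GL_n(\cO')$, where $\cO'$ is the ring of integers of a single finite extension of $\Q_{\ell'}$. Let $\varpi$ be a uniformizer.

\emph{Step 1: a small quotient of $\pi_1(U)$.} The point $x_0$ is admissible and splits $\pi_1(U)$ as $\Gamma\rtimes G_K$. Let $\Gamma_j$ be the intersection of the kernels of the finitely many continuous maps $\Gamma\to\GL_n(\cO'/\varpi^j)$. Let $G_j\subset G_K$ be the subgroup acting trivially on $\Gamma/\Gamma_j$ and on $\bL_{x_0}^\sigma$ modulo $\varpi^j$. Then $\Pi_j=\Gamma_j\rtimes G_j$ is open and normal in $\pi_1(U)$. Put $\Pi=\pi_1(U)/\bigcap_j\Pi_j$.

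Choose a multiple $N'$ of $N\ell'|\Gamma/\Gamma_1|$ such that $x_0$ is integral outside $N'$. The groups $\Gamma_1/\Gamma_j$ are $\ell'$-groups. So for $\p\nmid N'$, the prime-to-$p$ specialization isomorphism shows that $\pi_1(U_{K_\p})\to\Pi$ factors through $\pi_1^{\rm tame}(\fU_\p)$. By purity of the branch locus, $\Pi$ is a quotient of $\pi_1(\fU[1/N'])$.

The group $\Gamma/\bigcap\Gamma_j$ is finitely generated and virtually pro-$\ell'$, so its automorphism group is virtually pro-$\ell'$ \cite[Theorem 5.7]{DDMS}. Hence $G_K/\bigcap G_j$ is virtually pro-$\ell'$. It is unramified outside $N'$, so it is finitely generated. Therefore $\Pi$ is finitely generated and virtually pro-$\ell'$, and its Frattini subgroup is open. Lemma \ref{lem:points} thus holds with $\Pi$ in place of $G$.

\emph{Step 2: the horizontal companions factor through $\Pi$.} Let $u$ be a closed point above $\p\nmid N'$, and suppose that $\Fr_u^e$ maps into $\Pi_j$. In $\pi_1^{\rm tame}(\fU_\p)$ it is the product of an element coming from $\Gamma_j$ and a power $\Fr_\p^{e'}$ of the Frobenius at $x_0$, where $\Fr_\p^{e'}$ lies in $G_j$. The first factor acts trivially on $\bL_\p^\sigma$ modulo $\varpi^j$. The second has the same characteristic polynomial on $\bL_\p^\sigma$ as on $\bL_{x_0}^\sigma$. So the characteristic polynomial of $\Fr_u^e$ on $\bL_\p^\sigma$ is congruent to $(T-1)^n$ modulo $\varpi^j$.

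Now let $x\in U(F)$ be admissible. The Frobenius polynomials of $\bL_x^\sigma$ are those of suitable powers $\Fr_u^e$ on the $\bL^\sigma_\p$. By the Chebotarev theorem, the preimage of $\Pi_j$ in $G_F$ acts on $\bL_x^\sigma$ with characteristic polynomials congruent to $(T-1)^n$ modulo $\varpi^j$. The kernel of $G_F\to\Pi$ therefore acts unipotently. It is normal and $\bL_x^\sigma$ is semisimple, so it acts trivially.

\emph{Step 3: gluing.} Let $S$ be a finite set of closed points of $\fU[1/N']$ above distinct primes. Choose an admissible point that passes through $S$ and surjects onto $\Pi$. By Step 2, we obtain a representation $\Pi\to\GL_n(\cO')$ with polynomial $\sigma P_u$ at every $u\in S$. The space of continuous representations $\Pi\to\GL_n(\cO')$ is compact, so the same is true for infinite $S$.

Choose $S_0$, above distinct primes, such that each conjugacy class of each finite quotient of $\Pi$ contains $\Fr_u$ for infinitely many $u\in S_0$. Let $\bM$ be the semisimplification of a representation that is correct on $S_0$. Let $u$ be any other closed point. There is a representation that is correct at $u$ and at all but one point of $S_0$. By density it has the same characteristic polynomials as $\bM$. So $\bM$ is a companion on $\fU[1/N']$. If an admissible point $x$ surjects onto $\Pi$, then $\bM_x\cong\bL_x^\sigma$. In particular $\bM$ is de Rham, by \cite{LZ}.

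\emph{Step 4: the remaining primes.} Let $\p\mid N'$ and $\p\nmid N\ell'$. Let $R$ be the ring of integers of the maximal unramified extension of $K_\p$. Let $Z\to U$ be the Galois cover trivializing $\bM$ modulo $\varpi^j$, and $\mathfrak Z$ the normalization of $\fU_R$ in it. Any point of $\fU(R)$ can be approximated by admissible points $x$ that surject onto $\Pi$, and $\bM_x\cong\bL_x^\sigma$ is unramified at the corresponding prime. By Krasner's lemma, $\mathfrak Z(R)\to\fU(R)$ is therefore surjective.

By N\'eron's smoothening \cite[3.1, Theorem 3]{BLR}, there is a smooth $R$-scheme $\mathfrak Z'$ of finite type over $\mathfrak Z$, with the same generic fiber and the same $R$-points. Choose a closed point of the special fiber of $\fU_R$ with finitely many preimages in $\mathfrak Z'$. Its lifts modulo $\p^2$ form an affine space over $\overline{\mathbb F}_p$. This space is covered by finitely many translates of images of tangent maps, one for each preimage. So one of these tangent maps is surjective, and $\mathfrak Z'\to\fU_R$ is \'etale at some generic point of the special fiber. Since $Z$ is Galois, it is unramified along $\fU_\p$.

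By purity, $\bM$ extends to $\fU[1/\ell']$. To see that it has polynomial $\sigma P_u$ at a point $u$ above $\p$, take an admissible point that passes through $u$ and surjects onto $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $E$ is a number field. Fix one prime $\p\nmid N$, and let $\sigma\colon E\to\Qlbar$ be the identity on $E_\p$. Then $\bL^\sigma$ and $\bL$ agree on $\fU_\p$, hence on $\Gamma$. By Schur's lemma, $\bL^\sigma\cong\bL\otimes\chi$ for a character $\chi$ of $G_K$. This character is unramified outside $N$, and comparing determinants gives $\chi^{2n}=1$. There are finitely many such characters, and $\chi$ determines $\sigma$. So $E$ is finite over the number field $E_\p$.
\end{proof}

\section{Rank 2 without a cusp}

The proof of Theorem \ref{thm:KYZ} uses Drinfeld's curves for forms that are special at one place. We use instead his coverings of these curves, whose first cohomology contains the Galois representations of the forms that are supercuspidal at that place \cite{Dr77}. Together with the Langlands correspondence, this gives the following statement. Passing to a finite extension removes all choices of normalization.

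\begin{theorem}[Drinfeld]\label{thm:Dr}
Let $\bM$ be a rank $2$ lisse $\Qlbar$-sheaf, with determinant of finite order, on a smooth curve over a finite field of characteristic different from $\ell$. Suppose that $\bM$ is irreducible on the decomposition group of some place. Then, over a finite separable extension of the function field, $\bM(-1/2)$ occurs in $H^1$ of an abelian variety.
\end{theorem}

\begin{lemma}\label{lem:modp}
Under the hypotheses of Theorem \ref{thm:rank2}, suppose that all local monodromy groups are finite. Replace $K$ by the residue field of the given real point. Then there are infinitely many $\p$ such that the underlying prime $p$ splits completely in $E$ and $\bL_\p$ occurs in $H^1$ of an abelian variety over the function field of $\fU_\p$.
\end{lemma}

\begin{proof}
The field $E$ is totally real, since the eigenvalues of each Frobenius are complex conjugate Weil numbers. Let $c\in G_K$ be a complex conjugation. We consider the primes $\p$ of degree one whose Frobenius agrees with $c$ on a sufficiently large Galois number field. There are infinitely many, and for them $p$ splits completely in $E$. By Weil restriction, it is enough to find the abelian variety over a finite separable extension.

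In case (i), a generator of the local monodromy has finite order $e$ and distinct eigenvalues $\zeta,\zeta^{-1}$. Our primes satisfy $p\equiv-1\pmod e$. So Frobenius conjugates the generator to its inverse, and exchanges its two eigenlines. Theorem \ref{thm:Dr} applies to $\bL_\p(1/2)$.

In case (ii), let $\iota$ be the hyperelliptic involution, and take the Weierstrass point $z$ as base point. On a surface of genus $2$, the involution $\iota$ preserves each unoriented simple closed curve up to isotopy \cite{HS}. The traces along such curves determine an irreducible $\SL_2$-representation. So there is a matrix $J$ with
\[
\rho(\iota\gamma)=J\rho(\gamma)J^{-1}\qquad(\gamma\in\Gamma),
\]
and $J^2$ is scalar. The matrix $J$ itself is not scalar. Otherwise $\rho$ would extend to a map $\Gamma\rtimes\langle\iota\rangle\to\SL_2$. This group is topologically generated by involutions, which would all map to $\pm1$.

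On $\pi_1(X)$, the representations $\rho\circ\iota$ and $J\rho J^{-1}$ differ by a quadratic or trivial character $\eta$ of $G_K$. So $\iota\mapsto J$ extends the projectivization of $\rho$ to $\pi_1(X)\rtimes\langle\iota\rangle$, a quotient of the Galois group of the function field of $X/\iota=\mathbb P^1$. The section $G_K\subset\pi_1(X)$ given by $z$ commutes with $\iota$. Hence
\[
J\rho(g)J^{-1}=\eta(g)\rho(g)\qquad(g\in G_K).
\]

We claim that $\eta(c)=-1$. Otherwise the field cut out by $\eta$ has a real place. Over that field $\bL_z$ commutes with $J$, so it is a sum of two de Rham characters, each pure of weight $1$. But a de Rham character of a field with a real place is an integral Tate twist of a character of finite order, and so has even weight. This proves the claim.

Reduce the projective representation modulo $\p$. By Tate's theorem it lifts to a rank $2$ sheaf $\bM$, with determinant of finite order, on an open subset of $\mathbb P^1_{\kappa(\p)}$. At the image of $z$, an element of inertia and a Frobenius element act by anticommuting matrices, so they have no common eigenvector. Theorem \ref{thm:Dr} applies to $\bM$. Finally, $\bM(-1/2)$ and $\bL_\p$ become isomorphic over a finite separable extension.
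\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
By Theorem \ref{thm:KYZ}, we may assume that all local monodromy groups are finite. By Weil restriction and Faltings' semisimplicity theorem, it suffices to find the abelian scheme over a finite \'etale cover of $U$. In particular we may enlarge $K$.

\emph{Step 1: bounded families modulo $\p$.} For $\p$ as in Lemma \ref{lem:modp}, choose a simple abelian variety $A$ over the function field of $\fU_\p$ whose $H^1$ contains $\bL_\p$. Let $D=\End(A)\otimes\Q$, a division algebra of degree $m$ over its center $Z$. By Zarhin's theorem \cite[XII]{Pinceaux},
\[
H^1(A,\Qlbar)=\bigoplus_{\tau\colon Z\to\Qlbar}V_\tau^{\oplus m},
\]
where the $V_\tau$ are irreducible, pairwise non-isomorphic, and companions of one another. It follows that $Z\cong E_\p$ and $\dim A=m[E_\p:\Q]$. Since $Z$ is totally real, Albert's classification gives $m\le2$, and every polarization is $Z$-linear.

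Let $X'\to X_{\bar K}$ be a connected cover, \'etale over $U$, that trivializes $\rho$ modulo $\ell^2$. Then $\bL$ extends to $X'$, which has genus $g\ge2$. For large $\p$, the companions $V_\tau$ also extend to the reduction of $X'$, since companions ramify at the same places. So $A$ extends to an abelian scheme there. By Lemma \ref{lem:untwist}, after an isogeny over $\overline{\mathbb F}_p$ its Hodge bundle has degree at most $(g-1)\dim A$. By Zarhin's trick, $B_\p=(A\times A^t)^4$ is principally polarized. Its dimension and the degree of its Hodge bundle are bounded independently of $\p$. Keeping infinitely many $\p$, we may assume that its dimension is a constant $h$.

\emph{Step 2: lifting.} Let $X''\to X'$ be a connected \'etale cover that dominates all \'etale covers of degree at most $|\GL_{2h}(\mathbb Z/3)|$. Enlarge $K$ and $N$ so that $X''$ has a smooth proper model $\mathfrak X''$ carrying $\bL$. Each $B_\p$ acquires a level $3$ structure on the geometric fiber of $\mathfrak X''$. It thus gives a point of the scheme $\mathcal H$ of maps $\mathfrak X''\to\mathcal A_{h,1,3}$ of bounded degree with respect to the Hodge line bundle. This scheme is of finite type over $\cO_K[1/N]$.

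Let $f$ be the universal abelian scheme on $\mathfrak X''\times\mathcal H$. The projection to $\mathcal H$ is smooth and proper. So the direct image of $\mathcal Hom(\bL,R^1f_*\Qlbar)$ is lisse, and its formation commutes with base change. Its support is open and closed, and has points in infinitely many characteristics. It therefore has a point over a number field. After enlarging $K$, we obtain an abelian scheme $f\colon B\to X''$ with
\[
W:=\Hom_{X''_{\bar K}}(\bL,R^1f_*\Qlbar)\ne0,\qquad\bL\otimes W\subset R^1f_*\Qlbar .
\]

\emph{Step 3: removing the twist.} It remains to show that $G_K$ acts on $W$ through a finite group. Let $\mathcal E$ be the endomorphism algebra of the local system $R^1f_*\Q$ on $X''(\C)$. It is semisimple and carries a Hodge structure, and its center has type $(0,0)$ \cite[\S\S4.2, 4.4]{Hodge2}. After enlarging $K$ and replacing $B$ by an isogeny factor, we may assume that $\mathcal E$ is simple and that its center $Z'$ lies in $\End(B)\otimes\Q$. Then $\End W=\mathcal E\otimes_{Z',\tau}\Qlbar$ for an embedding $\tau$ of $Z'$.

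For each embedding $K\to\Qlbar$, the two Hodge--Tate weights of $\bL$ are integers with sum $1$. The representation $W$ is de Rham, and the weights of $\bL\otimes W$ lie in $\{0,1\}$. So all weights of $W$ vanish.

By the theorem of the fixed part, $\mathcal E(-1)$ is the image of $H^2(B\times_{X''}B)$ in the tensor square of $H^1$ of a fiber. The de Rham comparison theorem therefore applies to it. It shows that the Hodge filtration of the $Z'\otimes K$-module $\mathcal E_{\rm dR}$ is trivial at $\tau\otimes j$, for every $j\colon K\to\Qlbar$. Every factor of $Z'\otimes K$ occurs for some $j$. So $\mathcal E$ has type $(0,0)$ and equals $\End(B_{\bar K})\otimes\Q$.

An open subgroup of $G_K$ thus acts trivially on $\End W$, and hence acts on $W$ by a character. This character has all Hodge--Tate weights zero, so it has finite order by class field theory.
\end{proof}

\appendix
\section{Frobenius untwisting on a proper curve}

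The degree bound of \cite[\S2]{KYZ} is proved in the presence of a cusp. Here is the version we need, by the same method.

\begin{lemma}\label{lem:untwist}
Let $C/\overline{\mathbb F}_p$ be a smooth proper curve of genus $g\ge2$, and $A\to C$ an abelian scheme. Let $Z$ be a totally real field in which $p$ splits completely. Suppose that $\End(A)\otimes\Q$ contains a central simple $Z$-algebra $D$ of degree $m\le2$, that $\dim A=m[Z:\Q]$, and that $A$ has a $Z$-linear polarization. Then $A$ is isogenous to an abelian scheme $A'$ with $\deg\omega_{A'}=\deg\omega_{A'^t}\le(g-1)\dim A$.
\end{lemma}

\begin{proof}
Let $G$ be any $p$-divisible group on $C$, and put $\delta=\deg\omega_G-\deg\omega_{G^t}$. The Hodge filtration shows that the de Rham bundle of $G$ has degree $\delta$. The conjugate filtration shows that it has degree $p\delta$. So $\delta=0$.

Up to isogeny, $A[p^\infty]$ is a product of self-dual groups $G_v$ of height $2m$, indexed by the places $v\mid p$ of $Z$, and $D_v$ acts on $G_v$ up to isogeny. An isogeny out of $A[p^\infty]$ gives an isogeny out of $A$, so we may treat each $G_v$ separately.

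Suppose that $D_v$ is split. Then $G_v$ is isogenous to $G^m$, with $G$ of height $2$ and dimension $1$. If $\deg\omega_G>g-1$, the Kodaira--Spencer map $\omega_G\to\omega_{G^t}^{-1}\otimes\Omega^1_C$ vanishes for degree reasons. By \cite[Theorem 6.1]{Xia}, $G$ is then the Frobenius pullback of an isogenous group, whose Hodge bundle has degree $p^{-1}\deg\omega_G$. After finitely many such steps the degree is at most $g-1$.

Suppose that $D_v$ is a quaternion division algebra. It cannot act on a nonzero $\Q_p$-vector space of dimension at most $2$, so no fiber of $G_v$ has an \'etale part. Since $G_v$ is self-dual of height $4$, it is isoclinic of slope $1/2$. By \cite[Theorem 2.1]{OZ}, it is isogenous to a group $G$ with $G\cong G^{(p^s)}$ for some $s>0$. For this group $\deg\omega_G=0$.
\end{proof}

\end{document}
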